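\documentclass[review]{elsarticle}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{The $\langle VVA\rangle$ correlator to all loops in the large-$\beta_0$ limit of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
QCD corrections to the correlator of one axial and two vector currents start at three loops, where they have been computed as an expansion in the ratio of two momenta. We determine the highest power of $\beta_0$ at every loop order, for arbitrary virtualities of the three currents. The Borel transform of this series is a short combination of scalar two-loop integrals, which we express through single-valued harmonic polylogarithms to all orders. Its first term is the complete three-loop correction and reproduces the known expansion. The following terms give the $n_f^2$ part of the four-loop correction and its analogues at all higher loops.
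\end{abstract}

\maketitle

\section{Introduction}

The $\langle VVA\rangle$ correlator of massless QCD is strongly constrained by symmetry. Its longitudinal part is fixed by the anomaly \cite{AB}. Vainshtein showed that the transversal part is also free of perturbative corrections when one vector current is soft \cite{V}, and Knecht, Peris, Perrottet and de Rafael derived relations among the transversal form factors in general kinematics \cite{KPPR}. These results enter the electroweak and light-by-light contributions to the muon magnetic moment; see Ref.~\cite{LPS} for a recent account. Jegerlehner and Tarasov then found that the whole two-loop correction vanishes \cite{JT}. Conformal symmetry explains this. It allows only one functional form for the correlator \cite{Schreier}, and the deviation from that form is the $\beta$-function times a power series in the coupling \cite{Crewther,BKM}.

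Mondejar and Melnikov showed that the deviation does not vanish \cite{MM}. They computed the three-loop correction through fourth order in the ratio of the momenta of the two vector currents and found it to be proportional to $\beta_0$. Their expansion does not cover comparable virtualities, and we know of no later publication that goes beyond it. At higher loops, only the logarithms in the limit of one small momentum are accessible, through the Adler function and the Bjorken sum rule. Broadhurst and Kataev studied these two quantities to all orders at large $n_f$ \cite{BK}, building on the solution for the two-point function \cite{Broadhurst,Beneke93}.

In this Letter we solve the large-$n_f$ problem for the three-point function itself. We obtain the coefficient of $\alpha_s^{L-1}n_f^{L-2}$ in closed form, for every number of loops $L$ and for arbitrary momenta. For $L=3$ this is the entire correction. For $L\ge4$ there are also terms with fewer powers of $n_f$, which we do not compute. The calculation can be done by hand because each vertex correction simplifies greatly when it is combined with the self-energy of the {\it opposite} quark line.

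Section~\ref{defi} fixes the notation and introduces the Borel transform. Section~\ref{calc} contains the derivation. The formula, its checks and its consequences are given in Section~\ref{results}, and Section~\ref{concl} is a summary.

\section{Definitions}
\label{defi}

We use the currents $V_\mu=\bar\psi\gamma_\mu\psi$ and $A_\mu=\bar\psi\gamma_\mu\gamma_5\psi$ and the conventions of Ref.~\cite{MM}. As in that paper, singlet diagrams are left out. The vector currents carry momenta $q_{1,2}$, and $q=q_1+q_2=-q_3$. With $\epsilon_{\mu\nu12}=\epsilon_{\mu\nu\alpha\beta}q_1^\alpha q_2^\beta$, the correlator is \cite{KPPR}
\be
\begin{split}
{\cal W}_{\mu\nu\rho}={}&-w_L\,q_\rho\epsilon_{\mu\nu12}
+w_T^{(-)}\epsilon_{\mu\nu12}\Big[(q_1-q_2)_\rho-\frac{q_1^2-q_2^2}{q^2}q_\rho\Big]\\
&+w_T^{(+)}\Big[q_{1\nu}\epsilon_{\mu\rho12}-q_{2\mu}\epsilon_{\nu\rho12}
-q_1\!\cdot\! q_2\Big(\epsilon_{\mu\nu\rho\alpha}(q_1-q_2)^\alpha+\frac{2q_\rho}{q^2}\epsilon_{\mu\nu12}\Big)\Big]\\
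&+\tilde w_T^{(-)}\Big[q_{1\nu}\epsilon_{\mu\rho12}+q_{2\mu}\epsilon_{\nu\rho12}
-q_1\!\cdot\! q_2\,\epsilon_{\mu\nu\rho\alpha}q^\alpha\Big],
\end{split}
\ee
where $w_L=iN_c/(2\pi^2q^2)$. We write $w_T=(iN_c/2\pi^2)\,\omega$ for each transversal form factor and define
\be
s_i=-q_i^2,\qquad h_i=\tfrac12(s_1+s_2+s_3)-s_i,\qquad \lambda=-2\sum_i h_is_i .
\ee

We work with Euclidean momenta; other kinematics follow by analytic continuation. Four-vectors are represented by quaternions with units $1,i,\bj,\bk$. The external momenta lie in the complex plane spanned by $1$ and $i$, and we set $q_1=z_3-z_2$, $q_2=z_1-z_3$, $q_3=z_2-z_1$. The propagator of a chiral quark is an inverse quaternion, so that the one-loop triangle with polarizations $e_{1,2,3}$ is proportional to
\be
\label{trace}
\int\frac{d^4b}{\pi^2}\,{\rm Re}\big[e_1(b-z_3)^{-1}e_2(b-z_1)^{-1}e_3(b-z_2)^{-1}\big].
\ee
We denote by $f_1$ the correlator, normalized as in Eq.(\ref{trace}), for $(e_1,e_2,e_3)=(iq_1,\bj,\bk)$. The amplitudes $f_2$ and $f_3$ are defined by cyclic permutation. Contracting the tensors above with these polarizations gives
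\be
\label{fw}
\begin{split}
&f_1=s_1\big[h_1\tilde\omega^{(-)}-(s_2+h_3)\omega^{(+)}\big],\qquad
f_2=s_2\big[h_2\tilde\omega^{(-)}+(s_1+h_3)\omega^{(+)}\big],\\
&f_1+f_2+f_3=-\tfrac12\lambda\big[\omega^{(-)}+\tilde\omega^{(-)}\big].
\end{split}
\ee
The overall constant is the same in all orders and is fixed by matching the one-loop term to Ref.~\cite{MM}. That term is $f_1^{(1)}=\varphi_1+s_1/2$, $f_2^{(1)}=\varphi_2-s_2/2$, $f_3^{(1)}=\varphi_3+(s_2-s_1)/2$, where
\be
\label{phi}
\varphi_1=\frac{s_3-s_2}{\lambda}\Big[s_1s_2s_3\,\Phi+\sum_i h_is_i\ln s_i\Big]-\frac{s_2\ln s_2-s_3\ln s_3}{2}
\ee
and $\Phi=\int d^4b/\pi^2\prod_i|b-z_i|^{-2}$ is the scalar triangle. Here and below, an object with a label is extended to the other labels by cyclic permutation.

The highest power of $n_f$ at each order comes from a single gluon dressed with quark loops. The quark loop to which this gluon is attached has five legs. It is finite and free of anomalies, so it can be evaluated in four dimensions. It follows that the corrections are conserved in all three currents and, by chiral symmetry, have full Bose symmetry. Let $a_s=\alpha_s(\mu)/4\pi$ be the $\overline{\rm MS}$ coupling and $\beta_0=11C_A/3-2n_f/3$. Then \cite{Beneke}
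\be
\label{borel}
f_i=f_i^{(1)}+C_Fa_s\sum_{n\ge0}(\beta_0a_s)^n\frac{d^n}{du^n}\Big[(\mu^2e^{5/3})^uF_i(u)\Big]_{u=0}+\dots,
\ee
where the dots stand for terms with fewer powers of $n_f$ at each order. The Borel transform $F_i(u)$ is the two-loop correction, divided by $C_Fa_s$, with the gluon propagator $1/k^2$ replaced by $1/(k^2)^{1+u}$. It is enough to find $F_1$, which is odd under $s_2\leftrightarrow s_3$.

The answer will involve the ladder and the five-line triangle with a modified central line,
\be
\label{masters}
\begin{split}
&\Lambda_1=s_1\int\frac{d^4b}{\pi^2}\frac{\Phi_u(b)}{|b-z_1|^2|b-z_2|^2|b-z_3|^2},\qquad
\Xi_2=\int\frac{d^4b}{\pi^2}\frac{\Phi_u(b)}{|b-z_1|^2|b-z_2|^2},\\
&\Phi_u(b)=\int\frac{d^4a}{\pi^2}\frac{1}{|a-z_2|^2|a-z_3|^2|a-b|^{2+2u}} .
\end{split}
\ee
It will also involve the corresponding two-point integral, which was evaluated by Kazakov \cite{Kazakov}. For $s_1=1$,
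\be
\label{kite}
C=\int\frac{d^4b}{\pi^2}\frac{\Phi_u(b)}{|b-z_2|^2|b-z_3|^2}
=8\sum_{n\ge1}\frac{(-1)^{n+1}n}{(n^2-u^2)^2}=6\zeta_3+15\zeta_5u^2+\dots
\ee

\section{The all-loop calculation}
\label{calc}

In the Feynman gauge, $F_1$ is a sum of three vertex and three self-energy diagrams. Each converges for $1/2<{\rm Re}\,u<1$, and all integrals below are defined by analytic continuation in $u$. We pair the correction to the first vertex with the self-energy of the line $b-z_1$, and choose $z_2=0$, $z_3=1$, $z_1=z$. We use the variables
\be
X=z\bar z=\frac{s_3}{s_1},\quad Y=(1-z)(1-\bar z)=\frac{s_2}{s_1},\quad t={\rm Re}\,z,\quad \Delta=z-\bar z,
\ee
and $A=|b|^2$, $B=|b-1|^2$, $D=|b-z|^2$. In a general frame $\Delta=\bar q_1(z_1-z_2)-\cc$ It is invariant under cyclic permutations, and $\Delta^2=\lambda$.

In this frame the polarization $e=e_1$ is an imaginary quaternion. Put $k=a-b$ and $\xi=(a-1)ea$. The sum over gluon polarizations maps a quaternion $p$ to $-2\bar p$. The vertex correction therefore replaces $e$ by the first term in
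\be
\label{vertex}
2\int\frac{d^4a}{\pi^2}\left[\frac{\xi}{|a|^2|a-1|^2|k|^{2+2u}}
+\frac{1+u}{2-u}\,\frac{b\,a^{-1}e\,(a-1)^{-1}(b-1)}{|k|^{4+2u}}\right].
\ee
The second term is the self-energy of the opposite line. Indeed, the self-energy multiplies $p^{-1}$ by $-2|p|^{-2u}/[u(1-u)(2-u)]$, while convolution with $|k|^{-4-2u}$ multiplies it by $-|p|^{-2u}/[u(1-u)(1+u)]$.

We simplify the second term by writing $ba^{-1}=1-ka^{-1}$ and $(a-1)^{-1}(b-1)=1-(a-1)^{-1}k$. The term without $k$ is scaleless. After integration by parts, $(1+u)ka^{-1}|k|^{-4-2u}$ becomes $|a|^{-2}|k|^{-2-2u}$, and similarly for the other linear term. In the quadratic term we use
\be
k\,\bar a\,e\,(\bar a-1)\,k=|k|^2\xi-2(k\cdot\xi)k,\qquad
\partial_a\cdot\frac{\xi}{|a|^2|a-1|^2}=\frac{-4\,e\cdot a}{|a|^2|a-1|^2},
\ee
and integrate by parts once more. Over the common denominator $(2-u)|a|^2|a-1|^2|k|^{2+2u}$, the square bracket in Eq.(\ref{vertex}) now has the numerator
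\be
2\xi+4(e\cdot a)k-(|a|^2+|a-1|^2)\,e=-e+2\vec a\times e-2(e\cdot a)(2b-1),
\ee
where $\vec a$ is the imaginary part of $a$. The net effect is $e\to2G_e/(2-u)$, with
\be
G_e=-\Phi_u\,e+2\Upsilon_u\big[\vec b\times e-(e\cdot b)(2b-1)\big].
\ee
Here $\vec b\,\Upsilon_u$ is the integral $\Phi_u$ with $\vec a$ in the numerator. In the Feynman representation
\be
\Phi_u=\int_0^1dx\int_0^\infty dy\,\frac{y^u(1+y)^{u-1}}{[x(1-x)+y(xA+(1-x)B)]^{1+u}},
\ee
$\Upsilon_u$ has an extra factor $y/(1+y)$. A common rescaling of $A$ and $B$ can be absorbed into $y$, and this gives
\be
\label{ups}
(1-u)\Upsilon_u=(E+1+u)\Phi_u,\qquad E=A\partial_A+B\partial_B .
\ee

Let $V_L(X,Y)$ and $V_T(X,Y)$ be the integral in Eq.(\ref{trace}) with $e_1$ replaced by $G_{e_1}$, for the polarizations $(i,\bj,\bk)$ and $(\bj,\bk,iz)$ respectively. Adding the three pairs of diagrams, we have
\be
\label{sum}
\frac{2-u}{2}F_1=s_1^{1-u}V_L\Big(\frac{s_3}{s_1},\frac{s_2}{s_1}\Big)
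-s_2^{1-u}V_T\Big(\frac{s_1}{s_2},\frac{s_3}{s_2}\Big)
+s_3^{1-u}V_T\Big(\frac{s_1}{s_3},\frac{s_2}{s_3}\Big).
\ee
It is convenient to postpone all terms that are pure powers. We write $\simeq$ for equality up to terms that contribute $\rho_1+\rho_2Y^{-u}+\rho_3X^{-u}$ to $V$, where the $\Delta^3\rho_i$ are polynomials in $z,\bar z$. These terms will be fixed at the end.

To compute the traces, we write $b=b_0+ib_1+b_\perp$, average over the direction of $b_\perp$, and substitute $2b_0=1+A-B$ and $2b_1{\rm Im}\,z=X-t+(1-t)A+tB-D$. Terms in which $D$ cancels only contribute to $\rho_1$. Modulo $D$,
\be
\lambda\,|b_\perp|^2=m(w)m(\bar w),\qquad m(w)=(w-z)(w-\bar z),\qquad w=b_0+i|\vec b\,| ,
\ee
and we find
\be
\label{num}
V\simeq\int\frac{d^4b}{\pi^2}\frac{\Upsilon_u{\cal P}-\Phi_u{\cal N}}{ABD},\qquad
\begin{aligned}
{\cal N}&=n_0|b_\perp|^2+{\cal N}',\\
{\cal P}&=(n_AA+n_BB-n_0)|b_\perp|^2+{\cal P}' .
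\end{aligned}
\ee
The coefficients in the two cases are
\be
\label{LT}
\begin{split}
L:\quad&n_0=X-Y,\quad n_A=2-n_0,\quad n_B=-2-n_0,\quad{\cal N}'=\tfrac12(YA-XB),\\
&{\cal P}'=-(A-B-n_0)AB-(A+B-1){\cal N}',\\
T:\quad&n_0=1-Y,\quad n_A=X,\quad n_B=X+2t,\quad{\cal N}'=\tfrac12A(Y-B),\\
&{\cal P}'=\tfrac12A\,[\,Y(A-1)+B(A-B+1+Y-2X)\,].
\end{split}
\ee

Apart from $D$, the integrand now depends only on $A=|w|^2$ and $B=|w-1|^2$. We can therefore reduce it to the complex plane, as is done for ordinary off-shell triangles in Refs.~\cite{Drummond,CD,Schnetz}. For any $H(A,B)$, integration over the direction of $\vec b$ gives
\be
\label{plane}
\int\frac{d^4b}{\pi^2}\frac{H}{|b-z|^{2+2u}}=\frac1{u\Delta}\int\frac{d^2w}{\pi}\,(w-\bar w)\,H\,|w-z|^{-2u}.
\ee
For the ordinary propagator $1/D$, the factor $|w-z|^{-2u}/u$ is replaced by $-\ln|w-z|^2$. We denote convolution with $\ln|w-z|^2$ by ${\cal K}$; it inverts $\partial_z\partial_{\bar z}$. We need three types of planar integrals,
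\be
\begin{split}
&T_1=\int\frac{d^2w}{\pi}\frac{|w-z_1|^{-2u}}{(w-z_2)(\bar w-\bar z_3)},\qquad
P_2=\int\frac{d^2w}{\pi}\frac{T_1(w)}{(w-z_1)(\bar w-\bar z_2)},\\
&M_1=\int\frac{d^2w}{\pi}\frac{T_1(w)\ln(|w-z_1|^2/s_1)}{(w-z_3)(\bar w-\bar z_2)},
\end{split}
\ee
where $T_1(w)$ is $T_1$ at $z_1=w$. Let $Ks_1^{-u}$ be the last integral without the logarithm. From $\partial_{\bar w}(1/w)=\pi\delta^2(w)$ and partial fractions,
\be
\label{system}
\begin{aligned}
\partial_{z_3}T_1&=\frac{s_2^{-u}}{z_2-z_3},&\qquad
\partial_{z_3}P_2&=\frac{T_3}{z_2-z_3},&\qquad
\partial_{z_1}M_1&=\frac{P_2-Ks_1^{-u}}{z_3-z_1},\\
\partial_{\bar z_2}T_1&=\frac{s_3^{-u}}{\bar z_3-\bar z_2},&
\partial_{\bar z_1}P_2&=\frac{T_1}{\bar z_2-\bar z_1},&
\partial_{\bar z_1}M_1&=\frac{P_3-Ks_1^{-u}}{\bar z_2-\bar z_1}.
\end{aligned}
\ee
All these functions are translation invariant and homogeneous of degree $-u$ in the $z_i$ and in the $\bar z_i$ separately. Hence Eq.(\ref{system}) determines all their derivatives. For example, in our frame $(z\partial_z+u)T_1=Y^{-u}$ and $((\bar z-1)\partial_{\bar z}+u)T_1=X^{-u}$. These two equations, with $T_1(0)=T_1(1)=1/u$, imply $\int (d^2w/\pi)\,T_1/[w(\bar w-1)]=2/u^2$. Equation (\ref{plane}) then gives
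\be
u\Delta\,\Phi_u(z)=T_1-\bar T_1\equiv\Theta,\qquad K=\frac2{u^2}+uC ,
\ee
where complex conjugation is taken at real $u$.

A single rule reduces the integrals of $\Theta$. For a polynomial $G(w)$, define polynomials $p_{0,1}$ and $\hat p_{0,1}$ by
\be
\begin{aligned}
\Big(\partial_w-\frac uw\Big)p_0&=\frac{G}{w(w-1)}-\frac{G(1)}{w-1},&\qquad
\Big(\partial_w-\frac u{w-1}\Big)\hat p_0&=\frac{p_0-p_0(0)}{w},\\
\Big(\partial_w-\frac u{w-1}\Big)p_1&=\frac{G}{w(w-1)}+\frac{G(0)}{w},&
\Big(\partial_w-\frac uw\Big)\hat p_1&=\frac{p_1-p_1(1)}{w-1}.
\end{aligned}
\ee
If $G$ has real coefficients, then
\be
\label{rule}
\begin{split}
{\cal K}\Big[\Theta\,\frac{G(w)G(\bar w)}{AB}\Big]\simeq{}&-G(0)G(1)M_1+G(0)p_0(z)P_2-G(1)p_1(\bar z)P_3+p_0(z)p_1(\bar z)T_1\\
&+G(1)\Big[\hat p_1(\bar z)+\frac{p_0(\bar z)}u\Big]T_2-G(0)\Big[\hat p_0(z)+\frac{p_1(z)}u\Big]T_3-\cc
\end{split}
\ee
Here $-\cc$ applies to the whole right-hand side. The rule is verified by applying $\partial_z\partial_{\bar z}$ at fixed coefficients of $G$ and using Eq.(\ref{system}). The terms $X^{-u}/Y$ and $Y^{-u}/X$ cancel against the complex conjugate, and the other leftover terms are polynomials times $X^{-u}$ or $Y^{-u}$. For $G=1,w,w-1$ nothing is left over, and we obtain the exact relations
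\be
\label{scalars}
u^2\Delta\,\Xi_i=\bar P_i-P_i,\qquad
u\Delta\,\Lambda_1=\Big[M_1-\frac{P_2+P_3}{u}+\frac{T_1-T_2-T_3}{u^2}\Big]-\cc
\ee

We now insert Eq.(\ref{ups}) into Eq.(\ref{num}). Since $(w-\bar w)E=w(w-1)\partial_w-\cc$, the operator $E$ can be integrated by parts with the measure $(w-\bar w)\,d^2w/AB$. When it acts on the logarithm it produces a Cauchy kernel. In that term we may set $\bar w=\bar z$ (or $w=z$) in ${\cal P}/(w-\bar w)$, because the difference is a polynomial in $z,\bar z$. This gives
\be
\label{ibp}
u(1-u)\Delta V\simeq-{\cal K}\Big[\frac{\Theta\,g}{AB}\Big]
+\Big(\partial_z^{-1}\Big[\frac{\Theta\,\chi(w)}{w(w-1)}\Big]-\cc\Big),
\ee
where $\partial_z^{-1}$ is convolution with $1/(\bar z-\bar w)$, $g=(1+u-E){\cal P}-(1-u){\cal N}$, and $\chi={\cal P}|_{\bar w=\bar z}/(w-\bar z)$. Explicitly,
\be
\label{g}
\begin{split}
\lambda g={}&-(2-u)(n_AA+n_BB)\,m(w)m(\bar w)\\
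&+2(n_AA+n_BB-n_0)\big[XY-tYA-(1-t)XB\big]+\lambda\big[(1+u-E){\cal P}'-(1-u){\cal N}'\big],\\
\chi_L={}&\bar z(1-\bar z)(w-z)(w-\tfrac12),\qquad \chi_T=\tfrac12\bar z(\bar z-1)\,w\,(w-z).
\end{split}
\ee
By Eq.(\ref{system}), the last bracket in Eq.(\ref{ibp}) equals, up to pure powers,
\be
\chi(1)\Big(\frac{T_2}u-P_3\Big)-\overline{\chi(0)}\Big(\frac{T_3}u-P_2\Big)+\Big[p_0(z)+\overline{p_1(z)}\Big]T_1-\cc,
\ee
with $p_{0,1}$ built from $G=\chi$. Every term of $g$ has the form required in Eq.(\ref{rule}), with $G=w^j(w-1)^l$ and $j+l\le3$, or $G=w\,m(w)$, or $G=(w-1)m(w)$. For instance, $G=w\,m(w)$ gives
\be
p_0=\frac{w^2}{2-u}-\frac{(X-Y)w}{1-u},\qquad
p_1=\frac{(w-1)^2}{2-u}+\frac{2(1-t)(w-1)}{1-u}-\frac Yu .
\ee
Collecting terms and using Eq.(\ref{scalars}), we find
\be
\label{Vres}
\begin{split}
&(1-u)V\simeq\frac{2n_0}{\lambda}\big[tY\Xi_3+(1-t)X\Xi_2-XY\Lambda_1\big]+U+n_AW_3+n_BW_2,\\
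&U_L=u(Y\Xi_3-X\Xi_2)-Z_2+Z_3,\qquad U_T=Z_2-Y\Xi_3 .
\end{split}
\ee
With $\kappa_i=h_i-\Delta/2$, the new functions are $Z_2=(s_2\kappa_2T_2-\cc)/[2u(1-u)\Delta]$ and
\be
\begin{split}
W_3=\frac{2}{u\Delta^3}\bigg\{&s_1s_2\Big(\frac{\bar\kappa_3}{1-u}+\frac{h_3}{u}\Big)P_3
+s_1\kappa_1\Big(\frac{\kappa_1}{u(2-u)}+\frac{h_3}{u(1-u)}+\frac{s_2}{(1-u)^2}\Big)T_1\\
&+s_2\kappa_2\Big(\frac{\kappa_2}{u(2-u)}+\frac{h_3}{u(1-u)}+\frac{s_1}{(1-u)^2}\Big)T_2-\cc\bigg\}.
\end{split}
\ee

Most of this cancels in Eq.(\ref{sum}). The third term there is minus the image of the second under the reflection $z\to1-\bar z$, which interchanges the labels 2 and 3. The function $W_3$ has coefficient $2s_1+s_2-s_3$ in the first term and the opposite coefficient in the second. In the same way $W_2$ cancels between the first and third terms, and $W_1$ between the second and third. The $Z_i$ and the terms $\pm s_2s_3\Xi_1$ from $U_T$ also cancel in pairs. Using $h_1+h_2=s_3$ and its permutations, we are left with
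\be
\label{almost}
\hat F_1\equiv\frac{(1-u)(2-u)}{2}F_1\simeq\frac{2(s_2-s_3)}{\lambda}s_1s_2s_3\sum_i(\Lambda_i-\Xi_i)-u\,s_1(s_3\Xi_2-s_2\Xi_3).
\ee

It remains to restore the pure powers, which have the form $\sum_i\rho_is_i^{-u}$. The numerators $\lambda g$ have degree at most five in $(z,w)$ and in $(\bar z,\bar w)$. Thus the coefficients of $X^{-u}$ and $Y^{-u}$ in $\Delta^3V$ have degree at most four in $z$ and in $\bar z$. Once the dependence on $s_1$ is restored, this means that $\Delta^3\rho_i$ is a polynomial in the momenta, except for possible poles at $q_i=0$.

The exact $\hat F_1$ has three properties. (a) It is regular for collinear Euclidean momenta, $\Delta=0$. (b) For $q_i\to0$, the terms proportional to $s_i^{-u}$ are ${\cal O}(s_i^{1-u})$. Such terms come from regions where both quark lines at vertex $i$ are soft \cite{Smirnov}, and so from two-point functions of the current with operators of dimension three or more. (c) It vanishes for $q_3\to0$, since the correction is conserved in the third current.

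These properties fix the pure powers. Consider the difference of two solutions. The $s_i^{-u}$ are linearly independent over rational functions on the line $\Delta=0$, so (a) removes $\Delta$ from the denominators. Then (b) and dimensional analysis leave $\rho_i=\gamma_is_i$ with constant $\gamma_i$. Antisymmetry gives $\gamma_1=0$ and $\gamma_2=-\gamma_3$, and (c) gives $\gamma_2=0$.

We claim that the solution is the expression displayed in Eq.(\ref{main}) below. To see this, we differentiate Eq.(\ref{scalars}) with the help of Eq.(\ref{system}) and obtain
\be
\label{dE}
\partial_z\Big[\Delta\sum_i(\Lambda_i-\Xi_i)\Big]=-u\Delta\Big[\frac{\Lambda_3-\Xi_3}{z}+\frac{\Lambda_2-\Xi_2}{z-1}\Big]
+C\Big[\frac{Y^{-u}-1}{z}-\frac{X^{-u}-1}{z-1}\Big].
\ee
At $\Delta=0$ this reads $s_1s_2s_3\sum_i(\Lambda_i-\Xi_i)=C\sum_ih_is_i^{1-u}$. The square bracket in Eq.(\ref{main}) is even in $\Delta$, so it is divisible by $\lambda$, which is (a). Near $z=0$, the functions $\Lambda_i$ and $\Xi_i$ are power series multiplied by $1$, $\ln X$ and $X^{-u}$, and the $X^{-u}$ part of $\Xi_3$ starts at $X^{1-u}$. Every other $X^{-u}$ term in Eq.(\ref{main}) or its cyclic images has an explicit factor $s_3$, which proves (b). Finally, for $z\to0$, Eq.(\ref{dE}) shows that the part of $\sum_i(\Lambda_i-\Xi_i)$ without $X^{-u}$ tends to $-(1-2u)C$, while $\Xi_3\to C$ by definition. The three terms in Eq.(\ref{main}) then tend to $(1-u)C$, $uC$ and $-C$, which is (c).

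The last step is to evaluate $\Lambda_i$ and $\Xi_i$. By Eq.(\ref{system}), each order in $u$ is a single-valued iterated integral with singularities at $z=0,1,\infty$. It is therefore a combination of the single-valued harmonic polylogarithms ${\cal L}_v(z)$, labelled by words $v$ in two letters $x_0,x_1$ \cite{Brown}. Such a combination is determined by its limit $\bar z\to0$ at fixed $z$, with $\ln\bar z$ dropped, where ${\cal L}_v$ becomes the ordinary harmonic polylogarithm. In this limit a letter $x_0$ or $x_1$ added on the left stands for integration with $dz/z$ or $dz/(1-z)$. We define
\be
R_0=(1+ux_0)^{-1},\qquad R_1=(1-ux_1)^{-1},
\ee
so that $X^{-u}\to R_0$ and $Y^{-u}\to R_1$. Solving Eq.(\ref{system}) in this limit gives
\be
T_1=\frac1u+(1-R_0)x_1R_1,\quad \bar T_2=\frac1u+R_0x_1,\quad P_3=K+x_1T_1,\quad \bar P_3=R_1(K-x_1\bar T_2),
\ee
which determines $\Xi_3$. Because of the factor $s_3$ in its definition, only the $X^{-u}$ terms of $\Lambda_3$ survive the limit. The non-vanishing $X^{-u}$ terms of the functions that enter it are
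\be
\begin{split}
&T_2=x_1R_0,\quad \bar T_1=-R_1x_1R_0,\quad \bar P_2=-x_0\bar T_1,\quad P_1=-R_1(x_0+x_1)T_2,\\
&M_3-\bar M_3=R_0\big[x_0P_1-(x_0+x_1)\bar P_2+Kx_1R_0\big].
\end{split}
\ee
Substitution into Eq.(\ref{scalars}) yields Eq.(\ref{words}) below.

\section{Results}
\label{results}

For arbitrary virtualities, the Borel transform in Eq.(\ref{borel}) is
\be
\label{main}
\begin{split}
F_1(u)=\frac{2}{(1-u)(2-u)}\bigg\{&\frac{2(s_2-s_3)}{\lambda}\Big[s_1s_2s_3\sum_{i=1}^3(\Lambda_i-\Xi_i)-C\sum_{i=1}^3h_is_i^{1-u}\Big]\\
&-u\,s_1\,(s_3\Xi_2-s_2\Xi_3)-C\,\big(s_2^{1-u}-s_3^{1-u}\big)\bigg\},
\end{split}
\ee
and $F_{2,3}$ are its cyclic images. The constant $C$ is given in Eq.(\ref{kite}). The two scalar integrals are
\be
\label{words}
\begin{split}
\Lambda_3&=\frac{s_1^{-1-u}}{z-\bar z}\;{\cal L}\Big\{R_0\big(C+x_1R_1[x_1,x_0]R_1\big)x_1R_0\Big\},\\
\Xi_3&=\frac{s_1^{-1-u}}{z-\bar z}\;{\cal L}\Big\{\big(C+x_1R_1R_0[x_1,x_0]R_0\big)R_1x_1\Big\},
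\end{split}
\ee
where $z\bar z=s_3/s_1$, $(1-z)(1-\bar z)=s_2/s_1$, and ${\cal L}$ replaces each word $v$ by ${\cal L}_v(z)$. The term with any given number of loops is obtained by expanding the geometric series $R_0$ and $R_1$. The form factors follow from Eq.(\ref{fw}),
\be
\label{wres}
w_T^{(+)}=\frac{iN_c}{\pi^2\lambda}\Big[h_2\frac{f_1}{s_1}-h_1\frac{f_2}{s_2}\Big],\qquad
\tilde w_T^{(-)}=-\frac{iN_c}{\pi^2\lambda}\Big[(s_1+h_3)\frac{f_1}{s_1}+(s_2+h_3)\frac{f_2}{s_2}\Big].
\ee
Three properties can be read off directly.
\begin{itemize}
\item At $u=0$ the two lines of Eq.(\ref{words}) coincide. This is the known equality of the ladder and the five-line triangle \cite{UD,magic}. It gives $F_i(0)=0$, which is the two-loop result of Ref.~\cite{JT}.
\item We have $F_1+F_2+F_3=0$ for all $u$. Hence $w_T^{(-)}=-\tilde w_T^{(-)}$ exactly, at three loops and at all orders in the large-$\beta_0$ limit. Ref.~\cite{MM} found this relation in the first terms of the expansion.
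\item The $L$-loop term consists of single-valued harmonic polylogarithms and odd zeta values, of total weight at most $L+2$.
\end{itemize}

At three loops, the factorization of the $\beta$-function \cite{Crewther,MM} implies that the $n_f$ term determines the whole correction. Integrating Eq.(\ref{dE}) at first order in $u$ gives $\sum_i(\Lambda_i-\Xi_i)=6\zeta_3u\,\Phi+{\cal O}(u^2)$. Therefore
\be
\label{three}
f_1\big|_{\rm 3\ loops}=-\beta_0C_Fa_s^2\Big[12\zeta_3\,\varphi_1+s_1\big(s_3\Xi_2-s_2\Xi_3\big)_{u=0}\Big],
\ee
where $\varphi_1$ is the one-loop function of Eq.(\ref{phi}). At $u=0$, $\Xi_3$ is the Usyukina--Davydychev function \cite{UD}
\be
\Xi_3=\frac1{s_1}\sum_{n\ge1}\frac{y^n-\bar y^n}{y-\bar y}\Big(\frac6{n^4}-\frac{3\ln y\bar y}{n^3}+\frac{\ln^2y\bar y}{2n^2}\Big),\qquad y=1-z .
\ee
To compare with Ref.~\cite{MM}, we expand Eqs.(\ref{wres},\ref{three}) in $r_1=q_1\cdot q_2/q_1^2$ and $r_2=q_2^2/q_1^2$, taking the expansion of the one-loop term from that paper. This reproduces every three-loop coefficient printed there, that is, the terms of order $1$, $r_1$, $r_1^2$ and $r_2$ in all transversal form factors.

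The higher orders can be illustrated in the same limit. For ${\rm Re}\,z=0$, $s_1=1$ and $X\to0$, the power series solution of Eq.(\ref{system}) gives
\be
\begin{split}
&\Xi_2=-\frac{d_1}{u}(\ell+2+d_1)+\frac{c_1^2}{u^2}X^{-u}+\dots,\\
&\Xi_3=C-X\Big[\frac{C}{6d_1d_2}-\frac{(3+u)d_1d_2}{3u}+\frac{c_1^2c_2}{u}X^{-u}\Big]+\dots,\\
&\sum_i(\Lambda_i-\Xi_i)=C\,(X^{-u}-1+2u)+\frac X3\Big[2ud_1d_2(\ell+3+d_1+d_2)\\
&\hspace{3.4cm}-\Big(\frac{u}{3d_1d_2}+2u^2-1\Big)C-(C+4c_1^2c_2^2)X^{-u}\Big]+\dots,
\end{split}
\ee
where $c_n=1/(n-u)$, $d_n=1/(n+u)$ and $\ell=1/u-\ln X+2\sum_{n\ge1}\zeta_{2n+1}u^{2n}$. The limit $q_2\ll q_1$ is obtained by interchanging the labels 2 and 3, so that $X=r_2$. We set $\mu^2=s_1$ and write
\be
w_T^{(\pm)}=\frac{iN_c}{16\pi^2q_1^2}\Big[w^{(\pm,1)}+C_F\sum_{L\ge3}\beta_0^{L-2}a_s^{L-1}w^{(L)}+\dots\Big],\qquad
w^{(L)}=\frac{d^{L-2}}{du^{L-2}}\Big[e^{5u/3}\hat w(u)\Big]_{u=0}.
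\ee
At leading power, the corrections to the two form factors are equal, and
\be
\label{soft}
\begin{split}
\hat w(u)=-8c_1c_2\bigg\{&\frac23d_1d_2\big[(3+u)\ell+8+2u+2d_1+d_2\big]-\frac{(1-u)(2-u)(3+u)}{9}\,C\\
&+\frac23\,r_2^{-u}\Big[C-\frac2u(c_1^2-c_2^2)\Big]\bigg\}.
\end{split}
\ee
With $L_r=\ln r_2$, the first three coefficients are
\be
\begin{split}
w^{(3)}={}&2L_r^2-(14-16\zeta_3)L_r+\frac{94}3-\frac{56}3\zeta_3,\\
w^{(4)}={}&-\frac43L_r^3+(22-16\zeta_3)L_r^2-\Big(\frac{326}3-\frac{304}3\zeta_3\Big)L_r+\frac{1750}9-\frac{1208}9\zeta_3,\\
w^{(5)}={}&L_r^4-(22-16\zeta_3)L_r^3+\Big(\frac{604}3-152\zeta_3\Big)L_r^2-\Big(\frac{2456}3-\frac{1624}3\zeta_3-240\zeta_5\Big)L_r\\
&+\frac{12160}9-\frac{6404}9\zeta_3-280\zeta_5 .
\end{split}
\ee
The first line is the leading term of Ref.~\cite{MM}.

Equation (\ref{soft}) also provides a check at every loop order. The operator product expansion requires the $r_2^{-u}$ term to be proportional to $1/u$ times the Borel transform of the Adler function. It also requires the explicit logarithm to multiply the Borel transform of the Bjorken sum rule. The known results for these two transforms are proportional to \cite{Broadhurst,BK}
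\be
\frac1{2-u}\sum_{n\ge2}\frac{(-1)^nn}{[n^2-(1-u)^2]^2}\qquad{\rm and}\qquad\frac{3+u}{(1-u^2)(4-u^2)},
\ee
and both requirements hold. In particular, the coefficients of $L_r$ above are $\frac43S_1$, $-S_2$ and $\frac34S_3$, where $S_n$ are the large-$n_f$ coefficients of the generalized Crewther relation in Ref.~\cite{BK}.

Finally, Eq.(\ref{main}) gives the behavior of the series at large orders. There is no pole at $u=1$, because gauge invariance makes the quark loop vanish as $k^2$ for a soft gluon \cite{Beneke}. The nearest singularity is thus the ultraviolet renormalon at $u=-1$. With $\delta=1+u$, the ultraviolet poles of the scalar integrals are $\Lambda_i\sim s_i\Phi/\delta$, $C\sim2/\delta^2+2/\delta$ and $\Xi_3\sim2/\delta^2+(2-\ln s_1s_2)/\delta$. The double poles cancel in Eq.(\ref{main}), and we find
\be
F_1(u)=\frac23\,\frac{s_1(s_2-s_3)-(s_1+s_2+s_3)\,\varphi_1}{1+u}+{\cal O}(1).
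\ee
For generic momenta, the term of order $a_s^{n+1}$ in Eq.(\ref{borel}) therefore grows as $(-\beta_0)^nn!$, with a momentum dependence fixed by the one-loop triangle.

\section{Conclusions}
\label{concl}

We have derived the non-singlet $\langle VVA\rangle$ correlator of massless QCD to all loops in the large-$\beta_0$ limit, with no restriction on the three virtualities. The result is contained in Eqs.(\ref{main},\ref{words}). At three loops it sums the expansion of Ref.~\cite{MM}. At four loops and beyond it gives the term with the highest power of $n_f$, and its soft limit agrees with the all-order results for the Adler function and the Bjorken sum rule.

The terms of order $\beta_0C_F^2a_s^3$ and $\beta_0C_FC_Aa_s^3$, which are needed to complete the four-loop correction, require two-gluon diagrams and remain unknown. They would also test whether the relation $\tilde w_T^{(-)}=-w_T^{(-)}$ survives beyond the large-$\beta_0$ limit.

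\begin{thebibliography}{99}

\bibitem{AB} S.~L.~Adler and W.~A.~Bardeen, Phys.\ Rev.\ {\bf 182} (1969) 1517.

\bibitem{V} A.~Vainshtein, Phys.\ Lett.\ B {\bf 569} (2003) 187 [hep-ph/0212231].

\bibitem{KPPR} M.~Knecht, S.~Peris, M.~Perrottet and E.~de Rafael, JHEP {\bf 0403} (2004) 035 [hep-ph/0311100].

\bibitem{LPS} J.~L\"udtke, M.~Procura and P.~Stoffer, arXiv:2410.11946.

\bibitem{JT} F.~Jegerlehner and O.~V.~Tarasov, Phys.\ Lett.\ B {\bf 639} (2006) 299 [hep-ph/0510308].

\bibitem{Schreier} E.~J.~Schreier, Phys.\ Rev.\ D {\bf 3} (1971) 980.

\bibitem{Crewther} R.~J.~Crewther, Phys.\ Lett.\ B {\bf 397} (1997) 137 [hep-ph/9701321].

\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and D.~M\"uller, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 51} (2003) 311 [hep-ph/0306057].

\bibitem{MM} J.~Mondejar and K.~Melnikov, Phys.\ Lett.\ B {\bf 718} (2013) 1364 [arXiv:1210.0812].

\bibitem{BK} D.~J.~Broadhurst and A.~L.~Kataev, Phys.\ Lett.\ B {\bf 315} (1993) 179 [hep-ph/9308274].

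\bibitem{Broadhurst} D.~J.~Broadhurst, Z.\ Phys.\ C {\bf 58} (1993) 339.

\bibitem{Beneke93} M.~Beneke, Nucl.\ Phys.\ B {\bf 405} (1993) 424.

\bibitem{Beneke} M.~Beneke, Phys.\ Rept.\ {\bf 317} (1999) 1 [hep-ph/9807443].

\bibitem{Kazakov} D.~I.~Kazakov, Theor.\ Math.\ Phys.\ {\bf 62} (1985) 84.

\bibitem{Drummond} J.~M.~Drummond, JHEP {\bf 1302} (2013) 092 [arXiv:1207.3824].

\bibitem{CD} F.~Chavez and C.~Duhr, JHEP {\bf 1211} (2012) 114.

\bibitem{Schnetz} O.~Schnetz, Commun.\ Num.\ Theor.\ Phys.\ {\bf 8} (2014) 589.

\bibitem{Smirnov} V.~A.~Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses} (Springer, Berlin, 2002).

\bibitem{Brown} F.~C.~S.~Brown, C.\ R.\ Acad.\ Sci.\ Paris, Ser.\ I {\bf 338} (2004) 527.

\bibitem{UD} N.~I.~Usyukina and A.~I.~Davydychev, Phys.\ Lett.\ B {\bf 298} (1993) 363.

\bibitem{magic} J.~M.~Drummond, J.~Henn, V.~A.~Smirnov and E.~Sokatchev, JHEP {\bf 0701} (2007) 064.

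\end{thebibliography}
\end{document}
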